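\documentclass[prb,preprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\ket}[1]{\mbox{$|{#1}\rangle$}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{The Fastest Search for the Hong-Ou-Mandel Dip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hong-Ou-Mandel dip appears only when two optical paths agree to within a coherence length. Fiber-coupled beamsplitters have removed the spatial overlap of the beams from the alignment of this experiment, but one must still search for the dip. We find the shortest time in which this can be done with down-converted pairs and $m$ coincidence detectors that do not resolve arrival times. The minimum is taken over all passive linear optics and all adaptive scans. For a long delay range $L$ and a small failure probability $\delta$, it is $4L\ln(1/\delta)/[m(m-1)Rw\Phi(V)]$ to leading order. Here $R$ is the pair rate, $w$ is the width of the dip, and $\Phi$ is an explicit function of its depth $V$. The limit is approached by giving each \emph{pair} of detectors its own spectral band. The speed of the search then grows quadratically with $m$. We prove that it grows at most linearly for detectors behind ordinary spectrometers, and for unentangled photons of the same spectrum. The treatment is theoretical, and includes search procedures with proofs of their running times.
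\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two identical photons that enter opposite sides of a balanced beamsplitter leave it together. Hong, Ou, and Mandel (HOM) observed this as a dip in the coincidence rate when they varied the delay between the photons.\cite{HOM} The dip has since become a standard test of photon sources and a tool for measuring delays.\cite{Bouchard} Each of these uses begins with finding it, and it is often hundreds of times narrower than the range in which it may lie.

DiBrita and Galvez simplified the experiment with a pre-aligned fiber-coupled beamsplitter, and obtained a visibility of 0.93 in a teaching laboratory.\cite{DG} The matching of the path lengths remained. They found it tedious by hand and recommended a motorized scan. Other groups ease this step by working with a much wider dip,\cite{Bjurlin} or by first balancing the arms with classical light.\cite{AFIT}

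The leading way to extend the range with the pairs themselves is to resolve their frequencies, because spectral fringes survive far outside the dip.\cite{Yepiz,Triggiani} Brooks \emph{et al.} gained a factor of twenty in range with a time-of-flight spectrometer,\cite{Brooks} and Zhang \emph{et al.} reached a millimeter with a camera.\cite{Zhang} When separate detectors are used, their number grows in proportion to the number of spectral bins.\cite{Pietx} The accompanying theory rests on the Fisher information.\cite{Triggiani,Lyons,Jordan,Lira} This gives the precision once the approximate delay is known, but not the time needed to find it.

In this article we determine that time, including its leading constant, and give an apparatus that attains it. With $m$ detectors the apparatus is faster than the two-detector experiment by the factor $m(m-1)/2$. It is faster than $m$ detectors behind ordinary spectrometers by at least $(m-1)/4$. These comparisons hold for long ranges and small failure probabilities, and we give a finite-range bound as well.

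Several ingredients are borrowed. Wengerowsky \emph{et al.} assigned a spectral band to each pair of users in order to distribute entanglement in a network.\cite{Weng} We place that routing after the HOM beamsplitter. The sharp constant comes from an inequality of Rogozin.\cite{Rogozin} The statistical arguments follow the theory of sequential testing and search, where the benefit of adapting to the data is well known.\cite{Chernoff,EvenDar,Malloy,Kaspi} To our knowledge the optimal search time, the optimality of this routing, and the gap between entangled and unentangled pairs are new.

Section~\ref{sec:app} describes the apparatus and the class of competing designs. Section~\ref{sec:results} derives the limits. Two appendices give the search procedures and their proofs.

\section{Apparatus}\label{sec:app}

The source is that of Ref.~\onlinecite{DG}. A monochromatic pump of frequency $2\omega_0$ produces pairs at frequencies $\omega_\pm=\omega_0\pm\Omega/2$, with one photon in each of two arms, $x$ and $y$. The pair amplitude is symmetric under exchange of the arms. Let $s(\Omega)$ be the probability density of the frequency difference $\Omega\ge0$. We take it to be continuous at $\Omega=0$ and largest there, and define
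\begin{equation}
\sigma=s(0),\qquad w=\pi\sigma .
\end{equation}
The constant $\sigma$ is also the peak spectral density of either photon, and $w$ is the area of the usual dip divided by its depth. For a flat-top filter of full width $B$, we have $s=1/B$ on $[0,B]$ and $w=\pi/B$.

Pairs arrive as a Poisson process of rate $R$, counting only those in which both photons are detectable. The usual coincidence rate far from the dip is thus $R/2$. Residual mode mismatch multiplies the interference term by a fixed factor $V$, with $0<V<1$. We assume that $s$, $R$, and $V$ are known.

The photons pass through passive linear optics to $m\ge2$ detectors. The electronics records which two detectors fire together, so there are
\begin{equation}
K=m(m-1)/2
\end{equation}
coincidence channels. The detectors are slow, meaning that they resolve no time differences on the scale of the optical delays. Any combination of beamsplitters, filters, delay stages, and dispersive elements is allowed, and we call one such arrangement a \emph{setting}. The setting may be changed at any moment in response to earlier counts, and we charge no time for the change. Fast modulators, time-of-flight spectrometers, and auxiliary light are outside this class.

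The design that we propose keeps the delay stage and the balanced beamsplitter, and adds wavelength multiplexers at its two outputs. Choose $K$ disjoint bands $I_1,\dots,I_K$ of $\Omega$, and assign each to a different pair of detectors. If $I_k$ is assigned to detectors $i<j$, then light at $\omega_0\pm\Omega/2$ with $\Omega\in I_k$ goes from the first output to detector $i$, and from the second output to detector $j$. Beams that share a detector have different frequencies, so they can in principle be combined without loss.

Energy conservation puts both photons of a pair in the same band. If they bunch, they reach the same detector. If they separate, they produce a coincidence that identifies the band. Four detectors therefore run six HOM experiments at once, and eight run 28. We call this arrangement \emph{pair routing}.

The task is as follows. The delay $\tau$ between the arms is known only to lie in $[0,L]$. Within a time $T$ we must name a value within a fixed tolerance $\Delta$ of $\tau$. The probability of failure must be at most $\delta$ for every $\tau$. We write $T^*(L,\delta)$ for the infimum of the times $T$ for which this is possible.

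\section{Three Situations}\label{sec:results}

We first find the coincidence rates for an arbitrary setting, and bound the information that they carry. We then treat the search with entangled pairs, with unentangled photons, and with an unknown polarization.

\subsection{The HOM Interference}

At a given $\Omega$, the pair is in a superposition of $\ket{x}_+\ket{y}_-$ and $\ket{y}_+\ket{x}_-$, where the subscripts label the frequencies. In this basis its density matrix is
\begin{equation}
\hat\rho=\frac12\begin{pmatrix}1&Ve^{i\Omega\tau}\\ Ve^{-i\Omega\tau}&1\end{pmatrix}.
\end{equation}
Passive optics preserves frequency. The detection of a photon of frequency $\omega$ by detector $j$ is therefore described by a positive $2\times2$ matrix $\hat A_j(\omega)$ acting on the arms, with $\sum_j\hat A_j(\omega)\le1$. A coincidence in the channel $k=\{i,j\}$ is described by
\begin{equation}
\hat A_i(\omega_+)\otimes\hat A_j(\omega_-)+\hat A_j(\omega_+)\otimes\hat A_i(\omega_-).
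\end{equation}
Let $\hat E_k(\Omega)$ be the restriction of this operator to the two basis states. Let $\alpha_k$ be half its trace, and $\beta_k$ its lower off-diagonal element. Both $\hat E_k$ and $1-\hat E_k$ are positive, so
\begin{equation}
|\beta_k|\le\min(\alpha_k,1-\alpha_k)\le\tfrac12 .
\label{eq:beta}
\end{equation}

Slow detectors add different values of $\Omega$ incoherently. Channel $k$ therefore counts at the rate
\begin{equation}
\lambda_k(\tau)=R\,[p_k-Vf_k(\tau)],
\label{eq:rate}
\end{equation}
where
\begin{equation}
p_k=\int_0^\infty s\,\alpha_k\,d\Omega,\qquad
f_k(\tau)=-{\rm Re}\int_0^\infty s\,\beta_k\,e^{i\Omega\tau}d\Omega .
\label{eq:pf}
\end{equation}
Far from the dip the rate tends to the baseline $\bar\lambda_k=Rp_k$. We discard channels with $p_k=0$. The normalized dip $u_k=f_k/p_k$ satisfies $|u_k|\le1$.

For pair routing with the stage at delay $\zeta$, Eq.~(\ref{eq:rate}) becomes
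\begin{equation}
\lambda_k=\frac R2\int_{I_k}s(\Omega)\,[1-V\cos\Omega(\tau-\zeta)]\,d\Omega .
\label{eq:routed}
\end{equation}

\subsection{The Dip}\label{sec:dip}

A search spends most of its time ruling out wrong delays. The relative entropy per unit time between Poisson processes of rates $\mu$ and $\lambda$ is
\begin{equation}
\ell(\mu,\lambda)=\mu\ln(\mu/\lambda)-\mu+\lambda .
\end{equation}
Counts at the baseline thus give evidence against the delay $\tau$ at the rate
\begin{equation}
D(\tau)=\sum_k\ell(\bar\lambda_k,\lambda_k(\tau))
=R\sum_k p_k\sum_{n\ge2}\frac{V^n}{n}\,u_k(\tau)^n .
\label{eq:D}
\end{equation}
We define the \emph{search speed} of a setting as
\begin{equation}
J=\int_{-\infty}^{\infty}D(\tau)\,d\tau .
\end{equation}
It has the units of delay covered per unit time.

To bound $J$, write $\sinc x=(\sin x)/x$ and define
\begin{equation}
c_n=\frac1\pi\int_{-\infty}^{\infty}\sinc^n x\,dx,\qquad
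\Phi(V)=\sum_{n\ge2}\frac{c_n}{n}V^n=\frac{V^2}{2}+\frac{V^3}{4}+\frac{V^4}{6}+\cdots .
\end{equation}
The number $c_n$ is the peak density of a sum of $n$ independent variables, each uniform on a unit interval. It is therefore positive and nonincreasing in $n$. Ball's inequality\cite{Ball} states that $c_n\le\sqrt{2/n}$ for $n\ge2$. Using it for $n\ge5$, together with $\sum_{n\ge5}n^{-3/2}\le\int_{9/2}^\infty x^{-3/2}dx$, gives
\begin{equation}
V^2/2\le\Phi(V)\le 9V^2/4 .
\label{eq:Phi}
\end{equation}

Rogozin's inequality\cite{Rogozin} states that if $n$ probability densities on the line are each bounded by $H$, then their convolution is bounded by $c_nH$. We use it in the following form. Let $F_i(\tau)=\int g_i(\Omega)e^{i\Omega\tau}d\Omega$, where $|g_i|\le H$ and $\int|g_i|\le q$. Then, for $n\ge2$,
\begin{equation}
\left|\int_{-\infty}^\infty F_1\cdots F_n\,d\tau\right|\le2\pi c_nHq^{n-1}.
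\label{eq:rog}
\end{equation}
To see this, note that the integral equals $2\pi(g_1*\cdots*g_n)(0)$, and that this convolution is continuous. Replace each $g_i$ by a function that lies between $|g_i|$ and $H$ and has integral exactly $q$. This cannot decrease the magnitude of the convolution. The new functions are $q$ times probability densities bounded by $H/q$, and Eq.~(\ref{eq:rog}) follows.

The function $f_k$ has this form, with $g(\Omega)=-s\beta_k/2$ for $\Omega>0$ and $g(-\Omega)=g(\Omega)^*$. By Eq.~(\ref{eq:beta}) we may take $H=\sigma/4$ and $q=p_k$. Hence
\begin{equation}
p_k\left|\int u_k^n\,d\tau\right|\le\frac{w}{2}\,c_n .
\label{eq:moment}
\end{equation}
The series in Eq.~(\ref{eq:D}) can be integrated term by term, because $|u_k|^n\le u_k^2$. Each channel then contributes at most $Rw\Phi(V)/2$, and \emph{every setting obeys}
\begin{equation}
J\le J_m\equiv\frac{m(m-1)}{4}\,R\,w\,\Phi(V).
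\label{eq:Jm}
\end{equation}

This bound cannot be improved. For two detectors and a flat-top spectrum, the ordinary beamsplitter gives $p_1=1/2$ and $u_1=\sinc B\tau$, so Eq.~(\ref{eq:moment}) is an equality for every $n$. No added filter, dispersion, or interferometer can then raise the search speed. In particular, narrowing a flat-top filter widens the dip by exactly the factor by which it lowers the rate, and leaves $J$ unchanged.

This freedom to rescale the filter lets all $K$ channels approach the bound together, for any of our spectra. Use pair routing with the bands
\begin{equation}
I_k=(\theta b_k,b_k],\qquad b_k=\theta^{k-1}b_1,\qquad 0<\theta<1 .
\label{eq:nested}
\end{equation}
Let $b_1$ and $\theta$ tend to zero. Then $p_k/b_k\to\sigma/2$, and $u_k(x/b_k)\to\sinc x$ for each $x$. The contribution of channel $k$ to $J$ is
\begin{equation}
R\,\frac{p_k}{b_k}\int\big\{-Vu_k(x/b_k)-\ln[1-Vu_k(x/b_k)]\big\}\,dx .
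\end{equation}
The integrand is nonnegative. By Fatou's lemma, the lower limit of this expression is at least $Rw\Phi(V)/2$. \emph{The supremum of $J$ over all settings is therefore exactly $J_m$.}

The bands of Eq.~(\ref{eq:nested}) have very different widths. For a flat-top spectrum one can instead use $K$ equal bands. Then $g\ge0$, so every term of Eq.~(\ref{eq:D}) has a nonnegative integral. Parseval's identity makes Eq.~(\ref{eq:moment}) an equality for $n=2$. Equal bands thus give
\begin{equation}
J\ge KRwV^2/4\ge\tfrac29J_m ,
\label{eq:equal}
\end{equation}
and $J/J_m\to1$ as $V\to0$.

Ordinary frequency-resolved detection uses few of the available channels. Suppose that the detectors at each output collect disjoint frequency intervals, one interval each. Two detectors can fire together only if the interval of one overlaps the mirror image, about $\omega_0$, of the interval of the other. Two families of $n_1$ and $n_2$ disjoint intervals have fewer than $n_1+n_2$ overlaps. There are thus fewer than $m$ active channels between the outputs. There are also fewer than $m$ within the outputs, since there each channel accounts for two overlaps. It follows that
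\begin{equation}
J\le mRw\Phi(V)\qquad\text{(ordinary spectrometers).}
\label{eq:spec}
\end{equation}

\subsection{The Search}\label{sec:search}

We now show that $J$ controls the search time. Consider any strategy that lasts a time $T$ and uses settings with $J\le J_0$. Let $P_\tau$ be the probability distribution of its whole record, including any random choices. Let $P_0$ be the distribution when the same strategy receives counts at the baseline rates. The likelihood formula for counting processes\cite{Bremaud} gives their relative entropy as
\begin{equation}
{\cal D}(P_0\|P_\tau)={\mathbb E}_0\int_0^T D_t(\tau)\,dt ,
\end{equation}
where $D_t$ is Eq.~(\ref{eq:D}) for the setting in use at time $t$. Under $P_0$ the settings do not depend on $\tau$. We can therefore integrate over $\tau$ inside the expectation:
\begin{equation}
\frac1L\int_0^L{\cal D}(P_0\|P_\tau)\,d\tau\le\frac{J_0T}{L}.
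\label{eq:avg}
\end{equation}

The left side is the relative entropy between two joint distributions of the delay and the record, with the delay uniform on $[0,L]$. In the first, the record is independent of the delay, so the search fails with probability at least $1-2\Delta/L$. In the second, it fails with probability at most $\delta$. By the data-processing inequality, an event with probabilities $P$ and $P'$ under two distributions forces their relative entropy to be at least $P\ln(1/P')-\ln2$. Hence
\begin{equation}
T\ge\frac{L}{J_0}\left[\left(1-\frac{2\Delta}{L}\right)\ln\frac1\delta-\ln2\right].
\label{eq:lower}
\end{equation}

Appendix~\ref{app:A} proves a matching upper bound. For any fixed pair routing of speed $J>0$, moving only the delay stage finds the dip in a time $[1+o(1)](L/J)\ln(1/\delta)$. Since $J$ can be arbitrarily close to $J_m$, we arrive at the main result. \emph{For a fixed source, tolerance, and number of detectors,}
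\begin{equation}
\boxed{\;T^*(L,\delta)=[1+o(1)]\,\frac{4L\ln(1/\delta)}{m(m-1)\,R\,w\,\Phi(V)}\;}
\label{eq:main}
\end{equation}
\emph{as $L\to\infty$ and $\delta\to0$, at any relative rate.}

The quadratic gain does not depend on taking this limit. \emph{Let the spectrum be flat-topped and let $\Delta=w/2$. For all $m\ge2$, $L\ge\max(4,K)\,w$, and $\delta\le1/4$,}
\begin{equation}
\frac29\,\frac{L\ln(1/\delta)}{KRwV^2}\le T^*(L,\delta)\le C\,\frac{L\ln(K/\delta)}{KRwV^2},
\label{eq:finite}
\end{equation}
\emph{where $C$ is an absolute constant.} For the left inequality, the bracket in Eq.~(\ref{eq:lower}) is at least $\frac14\ln(1/\delta)$, and Eq.~(\ref{eq:Phi}) gives $J_m\le\frac98KRwV^2$. Appendix~\ref{app:B} proves the right inequality with equal bands. The two sides agree to within an absolute factor whenever $\delta\le1/K$.

Feedback from the counts to the stage is essential. Suppose that the sequence of settings is fixed in advance, as in a single motorized scan. The settings then have the same distribution under every $P_\tau$. The series for $\ell(\lambda_k,\bar\lambda_k)$ is that of Eq.~(\ref{eq:D}) with $1/n$ replaced by $1/[n(n-1)]$. Equation~(\ref{eq:moment}) therefore gives Eq.~(\ref{eq:avg}) with the two distributions exchanged and $J_0=J_m$. Applying data processing to the event of success, we find
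\begin{equation}
T\ge\frac{L}{J_m}\left[(1-\delta)\ln\frac{L}{2\Delta}-\ln2\right]
\qquad\text{(no feedback).}
\end{equation}
At a fixed small $\delta$, such a scan needs a time of order $L\ln L$, while the adaptive search needs a time of order $L$.

The published data of Ref.~\onlinecite{DG} give a sense of scale. About 1150 coincidences in 4~s correspond to $R/2\approx290~{\rm s}^{-1}$. Their visibility $v=V/(2-V)=0.93$ gives $V\approx0.96$ and $\Phi\approx1.4$. If we treat their 10-nm filter as flat-topped, $w$ corresponds to $33~\mu$m of path. The speed $J_2$ is then about 13~mm of path per second. With eight detectors and equal bands, Eq.~(\ref{eq:equal}) gives at least 120~mm per second. For so bright a source the stage would probably limit a tabletop search. The photon limit matters more for dim sources and long fibers.

\subsection{Unentangled Photons}

The quadratic growth in Eq.~(\ref{eq:Jm}) relies on the energy entanglement of the pair. Suppose instead that the photons are in a product state, with spectral amplitudes $\phi(\omega)$ in arm $x$ and $\chi(\omega)$ in arm $y$. For a fair comparison we keep the rate $R$ and the peak spectral density, so that $|\phi|^2,|\chi|^2\le\sigma$. Define
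\begin{equation}
X_j=\int|\phi|^2A_j^{xx}d\omega,\quad
Y_j=\int|\chi|^2A_j^{yy}d\omega,\quad
z_j(\tau)=\int\chi^*\phi\,A_j^{yx}e^{i\omega\tau}d\omega .
\end{equation}
Evaluating $\hat A_i\otimes\hat A_j+\hat A_j\otimes\hat A_i$ in the symmetrized state gives
\begin{equation}
\lambda_{ij}=R\,[X_iY_j+X_jY_i+2V\,{\rm Re}(z_iz_j^*)].
\end{equation}
The interference term is now a product of two factors that each belong to one detector.

Let $q_j=\sqrt{X_jY_j}$. Since $\sum X_j\le1$ and $\sum Y_j\le1$, we have $\sum q_j\le1$. A detector with $q_j=0$ has $z_j=0$ and can be ignored. Positivity gives $|A_j^{yx}|\le\min\big(\frac12,\sqrt{A_j^{xx}A_j^{yy}}\big)$. The integrand of $z_j$ is thus bounded by $\sigma/2$, and by the Cauchy-Schwarz inequality its absolute integral is at most $q_j$. Put $r_j=|z_j|/q_j$. Applying Eq.~(\ref{eq:rog}) to $n$ copies each of $z_j$ and $z_j^*$ gives
\begin{equation}
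q_j\int r_j^{2n}\,d\tau\le w\,c_{2n}\le w\,c_n .
\end{equation}
The baseline probability is $p_{ij}=X_iY_j+X_jY_i\ge2q_iq_j$, so
\begin{equation}
p_{ij}|u_{ij}|^n\le2q_iq_j\,r_i^nr_j^n\le q_iq_j\,(r_i^{2n}+r_j^{2n}).
\end{equation}
Integrating and summing over the channels, we obtain
\begin{equation}
\sum_{i<j}p_{ij}\int|u_{ij}|^nd\tau\le wc_n\sum_{i<j}(q_i+q_j)\le(m-1)\,wc_n .
\end{equation}
\emph{Every setting therefore obeys}
\begin{equation}
J\le(m-1)\,Rw\,\Phi(V)\qquad\text{(unentangled photons).}
\label{eq:prod}
\end{equation}
Because $\ell$ is jointly convex, the bound also covers sources that draw each pair independently from a mixture of such states. By Eqs.~(\ref{eq:lower}) and (\ref{eq:main}), any search with these photons is asymptotically slower than the entangled search by at least the factor $m/4$.

\subsection{Unknown Polarization}

The search need not wait for the polarizations to be matched. Suppose that the fibers apply unknown rotations that are constant across the spectrum, and that the routing is insensitive to polarization. We can use the familiar device of depolarizing one photon. At each stop of the stage, spend half the time with the photon in arm $y$ launched horizontally and half with it launched vertically. These two states remain orthogonal, so their squared overlaps with the other photon's polarization add to one. The summed counts are then Poisson with $V$ replaced by exactly $V/2$. The procedure of Appendix~\ref{app:A} applies unchanged, and achieves the time in Eq.~(\ref{eq:main}) with $\Phi(V/2)$ in place of $\Phi(V)$.

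\section{Conclusions}

We have found the least time needed to locate the HOM dip with passive optics and slow coincidence detectors. With two detectors and a flat-top filter, the optics of Ref.~\onlinecite{DG} is already optimal, and the remaining gain comes from letting the counts steer the stage. With more detectors, pair routing raises the speed in proportion to the number of detector pairs. Equations~(\ref{eq:spec}) and (\ref{eq:prod}) show that neither ordinary spectrometers nor unentangled photons can do so.

The lower bound survives some changes to the model. Accidental coincidences add a background that is independent of $\tau$, and this can only reduce $\ell$. The bound for one channel used only $0\le\hat E_k\le1$, so it applies to other kinds of counts as well. Recording single clicks and double hits on one detector would at most replace $K$ by $K+2m$.

The design has not been built, and its analysis is idealized. Loss in the multiplexers lowers $R$, and each band must be wider than the pump linewidth. The sharp constant for $m>2$ uses the bands of Eq.~(\ref{eq:nested}) and sets in only at very long ranges, so equal bands are the practical choice. The constant $C$ in Eq.~(\ref{eq:finite}) is large and has not been optimized. We also leave open whether the factor $\ln K$ in that equation is needed when $\delta>1/K$.

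\appendix

\section{Search Procedure}\label{app:A}

\subsection{Elimination}

Both of our procedures use repeated elimination, in the manner of Refs.~\onlinecite{EvenDar} and \onlinecite{Malloy}. Suppose that we have $n$ intervals, one of which contains $\tau$. At most $n_0$ of them come within $\Delta$ of $\tau$. Call these \emph{near} and the others \emph{far}.

Suppose also that each interval has a test, which either rejects it or returns a point in it. The test \emph{errs} if it rejects an interval containing $\tau$, or returns a point farther than $\Delta$ from $\tau$. Assume that for each $\epsilon\le1/2$ the test can be run on fresh counts in a time $t_0\ln(\kappa/\epsilon)$, where $\kappa\ge1$, with error probability at most $\epsilon$. We claim that, for $\delta\le1/2$, the delay can be found with failure probability at most $\delta$ in a time
\begin{equation}
C(n_0)\,t_0\,n\ln(\kappa/\delta),
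\label{eq:elim}
\end{equation}
where $C(n_0)$ depends only on $n_0$.

Perform rounds $j=1,\dots,j_*$, with $j_*=\lfloor\log_2n\rfloor+1$. In round $j$, test every surviving interval with $\epsilon_j=2^{-j}\delta/(n_0+2)$, and discard those that are rejected. Call the round bad if a test of a near interval errs, or if far intervals are present and at least half of them survive. A far interval survives only through an error. By the union bound and Markov's inequality, the round is therefore bad with probability at most $(n_0+2)\epsilon_j$. The probability of any bad round is at most $\delta$.

If no round is bad, the interval containing $\tau$ survives to the end and no far interval does. Any point returned in the last round is then within $\Delta$ of $\tau$. The time used is at most
\begin{equation}
t_0\sum_{j=1}^{j_*}(n_0+2^{1-j}n)\ln(\kappa/\epsilon_j).
\end{equation}
The logarithm is at most $j\ln(\kappa/\delta)$ times a constant that depends on $n_0$. Since $\sum j2^{1-j}\le4$ and $j_*^2\le3n$, Eq.~(\ref{eq:elim}) follows. Here and below, a search that reaches its deadline is stopped and counted as a failure.

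\subsection{The Two Stages}

Fix a pair routing of speed $J>0$, and write its rates as $\lambda_k(z)$ with $z=\tau-\zeta$. The first stage is a quick scan that flags any position at which a rate departs from its baseline. This is a version of Hoeffding's test.\cite{Hoeffding} The second stage revisits the flagged positions.

Fix $0<\varepsilon<1$, and for $\eta>0$ define
\begin{equation}
D_\eta(z)=\sum_k\ \min_{\mu\ge0,\ |\mu-\bar\lambda_k|\le\eta}\ell(\mu,\lambda_k(z)).
\end{equation}
This function is continuous, and it increases to $D(z)$ as $\eta$ decreases to zero. By monotone convergence we can choose $\eta$ and $W$ so that $\int_{-W}^WD_\eta\,dz>(1-\varepsilon)J$. By the Riemann-Lebesgue lemma we can enlarge $W$ so that $|\lambda_k(z)-\bar\lambda_k|\le\eta/2$ for all $k$ and all $|z|>W$. By uniform continuity we can then choose a step $h$ so that, for every $\tau$,
\begin{equation}
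h\sum_{i:\,|\tau-ih|\le W}D_\eta(\tau-ih)\ge(1-\varepsilon)J .
\label{eq:riemann}
\end{equation}
None of these choices depends on $L$ or $\delta$.

\emph{First stage.} Stop at each of the $M=L/h+O(1)$ positions $\zeta=ih$ in $[-W,L+W]$, for a time
\begin{equation}
t=\frac{h\ln(3/\delta)}{(1-\varepsilon)J}.
\end{equation}
Flag the stop if the number of counts in any channel differs from $\bar\lambda_kt$ by more than $\eta t$.

The counts at different stops and in different channels are independent. By the Chernoff bound for Poisson variables, a stop goes unflagged with probability at most $e^{-tD_\eta(\tau-\zeta)}$. By Eq.~(\ref{eq:riemann}), the probability that no stop within $W$ of $\tau$ is flagged is at most $\delta/3$.

For a stop farther than $W$ from $\tau$, the Chernoff bound makes the probability of a flag exponentially small in $t$. It is thus at most $p=2K(\delta/3)^r$, where $r>0$ is independent of $L$ and $\delta$. Fix a fraction $0<\nu<1$. Once $p\le1$, the probability of $\nu M$ or more such flags is at most $(2p^\nu)^M$. For small enough $\delta$ we have $2p^\nu\le(\delta/3)^{r\nu/2}$. This probability is then at most $\delta/3$ for all $M\ge2/(r\nu)$.

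\emph{Second stage.} Add the counts of all channels. By Eq.~(\ref{eq:routed}) their total rate is $\bar\lambda[1-Vu(z)]$, where $u$ is the cosine transform of a probability density. The function $u$ is continuous, equals one only at $z=0$, and vanishes at infinity. Hence $u_\Delta=\sup_{|z|\ge\Delta}u(z)<1$. Choose $h'>0$ so that $u(z)\ge(1+u_\Delta)/2$ for $|z|\le h'$, and divide the line into intervals of length $h'$.

To test an interval, put the stage at its midpoint. Return the midpoint if the measured rate is below $\bar\lambda[1-V(1+3u_\Delta)/4]$, and otherwise reject the interval. This threshold lies strictly between the rates in the two cases where an error is possible. The Chernoff bound therefore gives a test of the kind required for Eq.~(\ref{eq:elim}), with $t_0$, $\kappa$, and $n_0$ independent of $L$, $\delta$, and $\nu$.

Apply elimination, with failure probability $\delta/3$, to the intervals that come within $W$ of a flagged stop. Unless the first stage has failed, one of them contains $\tau$ and their number is $O(\nu M+1)$. The total failure probability is at most $\delta$, and the total time is at most
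\begin{equation}
\left[\frac{Mh}{(1-\varepsilon)J}+C'(\nu M+1)\right]\ln\frac3\delta ,
\end{equation}
where $C'$ is independent of $L$, $\delta$, and $\nu$. Divide by $(L/J)\ln(1/\delta)$, and let $L\to\infty$ and $\delta\to0$. The upper limit is at most $1/(1-\varepsilon)+C'J\nu/h$. Letting $\nu\to0$ and then $\varepsilon\to0$ completes the proof of Eq.~(\ref{eq:main}).

\section{Search with Equal Bands}\label{app:B}

Let $s=1/B$ on $[0,B]$. Use $K$ bands of width $b=B/K$, with centers $\Omega_k=(k-\frac12)b$. The rates are
\begin{equation}
\lambda_k(z)=\frac{R}{2K}\left[1-\frac Vb\int_{I_k}\cos\Omega z\,d\Omega\right].
\end{equation}
Cover $[0,L]$ with $n\le2L/a$ adjacent cells of length $a=Kw=\pi/b$. At most three cells come within $\Delta=w/2$ of $\tau$. In each cell place $4K$ trial delays $\tau'$, spaced by $w/4$, so that every point of the cell is within $w/8$ of one of them.

To test a cell, sweep the stage at constant speed across it and its two neighbors, taking a time $3t$. Define the weights
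\begin{equation}
G_k(z)=\max(0,1-|z|/a)\cos\Omega_kz .
\end{equation}
For each trial delay, let $N(\tau')$ be the sum of $G_k(\tau'-\zeta)$ over all counts. Here $k$ is the channel of the count and $\zeta$ is the position of the stage when it occurred. Let $\bar N$ be the mean of this sum at the baseline rates, and define the score
\begin{equation}
S(\tau')=\frac{4\,[\bar N-N(\tau')]}{RVt}.
\end{equation}

The weight $G_k$ is even, and its Fourier transform is $a\gamma_k/2$, where
\begin{equation}
\gamma_k(\Omega)=\sinc^2\frac{a(\Omega-\Omega_k)}{2}+\sinc^2\frac{a(\Omega+\Omega_k)}{2}.
\end{equation}
Let $\gamma=\gamma_k$ on $I_k$. On that band $a|\Omega-\Omega_k|/2\le\pi/4$, so $8/\pi^2\le\gamma\le2$. The sweep covers the whole support of each weight, and spends a time $t/a$ per unit of $\zeta$. The mean score is therefore
\begin{equation}
{\mathbb E}S(\tau')=\frac1B\int_0^B\gamma(\Omega)\cos\Omega(\tau'-\tau)\,d\Omega .
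\end{equation}
Let $\bar\gamma$ be its value at $\tau'=\tau$, which is a known number. With $z=\tau'-\tau$, the bounds on $\gamma$ give
\begin{equation}
\frac{8}{\pi^2}(1-\sinc Bz)\le\bar\gamma-{\mathbb E}S(\tau')\le2(1-\sinc Bz).
\end{equation}
For $|z|\le w/8$ the right side is at most $\pi^2/192<0.06$. For $|z|\ge w/2$ the left side is at least $(8/\pi^2)(1-2/\pi)>0.29$.

The test returns any trial delay whose score exceeds $\bar\gamma-0.17$, and rejects the cell if there is none. It cannot err if all $4K$ scores are within 0.1 of their means.

For a sum $N$ over a Poisson process with weights bounded by one, Bernstein's inequality\cite{RB} reads
\begin{equation}
P(|N-{\mathbb E}N|\ge y)\le2\exp\left[-\frac{y^2}{2({\rm Var}\,N+y/3)}\right].
\end{equation}
Since $\sum_k\lambda_k\le R$, we have ${\rm Var}\,N\le2Rt/3$. Taking $y=RVt/40$ and summing over the trial delays, we find that the test errs with probability at most $8K\exp(-RV^2t/2160)$.

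Equation~(\ref{eq:elim}) now applies with $n_0=3$, $\kappa=8K$, and $t_0=6480/(RV^2)$. With $n\le2L/(Kw)$, it gives the upper bound in Eq.~(\ref{eq:finite}).

\end{document}
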